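\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Inf}{\operatorname{Inf}}

\begin{document}

\title{Percolation of strongly correlated Gaussian fields: failure of the mean-field bound.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Bernoulli percolation, and in many dependent models, the density of the infinite cluster grows at least linearly past the critical point. For models whose correlations decay like $\|x\|^{-a}$ with $a$ small, it has been predicted that the growth is exactly linear and that the critical one-arm exponent is $a/2$. In this article, we prove that the linear lower bound and both predictions can fail in every dimension $d\geq 3$. For each small $a$, we exhibit a smooth, stationary and isotropic Gaussian field on $\R^d$ whose correlation function is within a factor $1+O(a)$ of $(1+\|x\|^2)^{-a/2}$. Its percolation density vanishes with an exponent of order $1/a$, and its critical one-arm exponent is bounded from below uniformly in $a$.
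\end{abstract}

\subjclass[2020]{60G15; 60G60; 60K35; 82B43}
\keywords{critical exponents; Gaussian field; level-set percolation; long-range correlations; mean-field bound}

\maketitle

\section{Introduction}

In this article, we study the phase transition for the excursion sets $\{f>h\}$ of a stationary Gaussian field $f$ on $\R^d$, $d\geq 3$, whose correlations are positive and decay like a small power of the distance. We denote by $\theta(h)$ the probability that the origin lies in an unbounded component of $\{f>h\}$, and by $h_c=\sup\{h:\theta(h)>0\}$ the critical level.

One of the most general facts about percolation transitions is the \textit{mean-field bound}
\begin{equation}\label{EqMFB}
\theta(h_c-\eps)\geq c\,\eps\qquad\text{for all small }\eps>0.
\end{equation}
It says that the exponent $\beta$ in $\theta(h_c-\eps)\approx\eps^\beta$ is at most $1$. It holds for Bernoulli percolation \cite{CC,AB}, for the random-cluster model \cite{DRT1} and for Voronoi percolation \cite{DRT2}. Dewan and Muirhead \cite{DM} proved it for smooth Gaussian fields with a finite range of dependence, and used it as a hypothesis for fields of unbounded range. To our knowledge, it has remained open whether \eqref{EqMFB} holds for all smooth Gaussian fields with positive and polynomially decaying correlations.

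When correlations decay like $\|x\|^{-a}$ with $a$ small, the transition is expected to leave the Bernoulli universality class \cite{Wei}. There is one solvable family in this regime: the Gaussian free field on the metric graph of a transient graph whose Green's function is of order $r^{-a}$. Drewitz, Pr\'evost and Rodriguez \cite{DPR} showed that in this family $\beta=1$ and that, for $a<1$, the critical probability of a connection to distance $R$ is of order $R^{-a/2}$. On the basis of these results and of simulations, Chalhoub, Drewitz, Pr\'evost and Rodriguez \cite{CDPR} proposed that these exponents are universal, depending only on $a$ and on the dimension.

Our main result is Theorem \ref{ThmMain}. It concerns the field
\begin{equation}\label{EqField}
f(x)=\sum_{n\geq 0}K^{-an/2}\,g^{(n)}(x/K^n),
\end{equation}
where the $g^{(n)}$ are independent copies of a smooth isotropic field of finite range, and $K$ is a large integer that does not depend on $a$. The correlation function of $f$ is $(1+O(a))(1+\|x\|^2)^{-a/2}$, uniformly in $x$. We prove that \textit{there is $\kappa>0$ such that, for all small $a$, the critical one-arm probability of $f$ is at most $5R^{-\kappa}$, and}
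\[
\eps^{3d/a}\leq\theta(h_c-\eps)\leq 5\,\eps^{2\kappa/a}\qquad\textit{for all small }\eps>0 .
\]
Thus \eqref{EqMFB} is false, and by an arbitrarily large power. Neither the density nor the one-arm probability has the predicted exponent (Corollary \ref{CorMain}).

Let us state the limits of this result. The correlation function of $f$ is not asymptotic to a pure power: it has a log-periodic modulation of relative size $O(a)$. We expect the same conclusion for pure powers with small $a$, but our proof needs $K$ to be large and does not cover them. It also says nothing about the discrete free field on $\Z^d$, for which $a=d-2$.

The mechanism is the following. Write $\lambda=K^{-a/2}$. By a theorem of Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite{DRRV}, each $g^{(n)}$ percolates above a strictly positive level. A long path can therefore gain an amount of order $\lambda^n$ from the $n$-th layer, and these gains add up. At the critical level, a path needs to collect an amount of order $\lambda^n/(1-\lambda)$ from the layers coarser than $n$. At a given point, however, the standard deviation of these layers is only of order $\lambda^n/\sqrt{1-\lambda}$. So the origin is connected far away only if a large deviation occurs at nearly every scale. The idea of collecting a gain at each scale is the one behind the percolation of thick points of log-correlated fields, proved in high dimensions by Ding, Gwynne and Zhuang \cite{DGZ}. Decompositions over scales were used in \cite{Mui} to bound critical levels of strongly correlated fields from above.

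Most of the paper is spent locating $h_c$ with precision $\lambda^n$. For this, the transition of the sum of the first $n$ layers has to be sharp \textit{uniformly in $n$} (Proposition \ref{PropMain}). Severo's theorem \cite{Sev} gives sharpness for each fixed $n$, but the microscopic modifications on which such proofs rest become too costly as $n$ grows. We replace them with a coupling that glues any two prescribed paths, and which is propagated from one layer to the next. We combine it with the OSSS method \cite{OSSS,DRT1,MV,DM} and with a finite-size version of the Grimmett--Marstrand argument \cite{GM,DKT}.

In particular, the transition of $f$ is continuous. For Bernoulli percolation in all dimensions, continuity and polynomial decay at criticality were obtained only recently; see \cite{WY,Feng} and the references there. Those proofs rely on inequalities for product measures, which we do not use.

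The paper is organized as follows.

In Section \ref{SecGauss}, we define the field and prove the comparison results that allow us to modify it locally at the price of a small change of level. Section \ref{SecPerc} recalls two tools from percolation theory.

In Section \ref{SecInd}, we construct the thresholds of the truncated fields by induction, treating first the subcritical and then the supercritical side.

Finally, in Section \ref{SecCons}, we identify $h_c$ and derive the bounds on the exponents.

\section{Preliminaries on the Gaussian field}\label{SecGauss}

In this section, we first fix the model and the notation. Next, we show that a small shift of one layer dominates a sparse set of large bumps. We end with a coupling in which such bumps are nested across all scales.

\subsection{The field and its layers}

Throughout, $d\geq3$. We write $\|x\|$ for the Euclidean norm and $|x|$ for the supremum norm. Distances and diameters refer to the latter. We set $B(x,r)=x+[-r,r]^d$ and $B(r)=B(0,r)$. A \textit{path} is the image of a continuous curve, and ``$X\lr Y$ in $O$'' means that some path contained in $O$ meets both $X$ and $Y$. Whenever we select a path, or take a supremum over paths, we restrict to the countable family of polygonal paths with rational vertices. We often use that a path of diameter at least $r$ which meets $B(x,r)$ has a subpath of diameter at least $r$ inside $B(x,2r)$.

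Fix a smooth radial function $q\geq0$, supported in $\{\|x\|<1/2\}$, with $\|q\|_{L^2}=1$. Let $W$ be a white noise on $\R^d$ and $g=q*W$. The field $g$ is smooth, stationary and isotropic, with unit variance and non-negative covariance. Its restrictions to sets at distance at least $1$ are independent. Unless stated otherwise, constants depend only on $d$ and $q$.

\begin{thm}[\cite{DRRV}]\label{ThmDRRV}
For $d\geq 3$ and $q$ as above, there is $h>0$ such that $\{g\geq h\}$ almost surely has an unbounded component.
\end{thm}

We may therefore fix $\gamma\in(0,1]$ such that the probability $\theta_g$ that the origin lies in an unbounded component of $\{g>3\gamma\}$ is positive. We set
\[
\eta=\gamma/4,\qquad s=\eta/5 .
\]

Let $K$ be a large perfect square and $\lambda=K^{-a/2}$. We always assume that $\lambda\in[1/2,1)$. Given independent copies $g^{(n)}$ of $g$, put
\[
L_n=K^n,\qquad\sigma_n=\lambda^n,\qquad g_n(x)=g^{(n)}(x/L_n),\qquad F_n=\sum_{j=0}^n\sigma_jg_j,\qquad F_{-1}=0 .
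\]
Almost surely, $F_n$ converges locally uniformly, together with all its derivatives, to the field $f=F_\infty$ of \eqref{EqField}.

\begin{lemma}[Correlations]\label{LemCov}
For fixed $K$, as $a\to0$, uniformly in $x\in\R^d$,
\[
\frac{\E[f(0)f(x)]}{\E[f(0)^2]}=(1+O(a))\,(1+\|x\|^2)^{-a/2}.
\]
\end{lemma}

\begin{proof}
The covariance $k=q*q$ of $g$ vanishes for $\|y\|\geq1$ and satisfies $1-C\|y\|^2\leq k(y)\leq1$. Let $m\geq0$ be the least integer with $K^m\geq\|x\|$. The left side equals $(1-\lambda^2)\sum_{n\geq m}\lambda^{2n}k(x/K^n)$, which lies between $\lambda^{2m}(1-2C(1-\lambda^2))$ and $\lambda^{2m}$. Finally, $1-\lambda^2=O(a)$, $\lambda^{2m}=K^{-am}$, and $K^m$ is within a factor $K$ of $(1+\|x\|^2)^{1/2}$.
\end{proof}

The \textit{cells of level $j$} are the cubes $L_j(z+[0,1)^d)$, $z\in\Z^d$. Each one is contained in a cell of level $j+1$, its \textit{parent}. Two cells of the same level are \textit{neighbours} if their closures intersect. We view the white noise of $g_j$ as living on $\R^d$ at scale $L_j$. The part of it that lies in a cell affects $g_j$ only within distance $L_j/2$ of that cell.

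\subsection{Sprinkling one layer}

A Borel set $E$ of continuous functions is \textit{increasing} if $\varphi\in E$ and $\varphi'\geq\varphi$ imply $\varphi'\in E$. We write $\preceq$ for the corresponding stochastic order. We use two classical facts about a continuous Gaussian field with law $\mu$.
\begin{itemize}
\item FKG inequality: if the covariance is non-negative, then increasing events are positively correlated. This is Pitt's theorem \cite{Pitt}; see \cite{Lin} for the passage to general Borel events.
\item Isoperimetric inequality \cite{Bor}: if $\mathcal U$ is the unit ball of the Cameron--Martin space and $\Phi$ is the normal distribution function, then $\mu(E+u\,\mathcal U)\geq\Phi(\Phi^{-1}(\mu(E))+u)$ for $u\geq0$.
\end{itemize}

Let $\psi_z=q*\ind_{z+[0,1)^d}/\|q\|_{L^1}$ for $z\in\Z^d$. These functions are non-negative, sum to $1$, and belong to the Cameron--Martin space of $g$. For a finite union $D$ of unit cells, let $\Psi_D$ be the sum of the $\psi_z$ over the cells of $D$ and their neighbours. It equals $1$ within distance $1/2$ of $D$. The following use of isoperimetry is taken from \cite{DM}.

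\begin{lemma}\label{LemIso}
There is an absolute constant $c_0>0$ with the following property. Let $E$ be increasing, let $\mathcal H$ be generated by the noise outside $D$, and let $\alpha=\P(g\in E\mid\mathcal H)$. Then, for $u\in[0,1]$,
\[
\P(g+u\Psi_D\in E\mid\mathcal H)\geq\alpha+c_0u\,\alpha(1-\alpha).
\]
\end{lemma}

\begin{proof}
Given $\mathcal H$, the Cameron--Martin unit ball of $g$ consists of the functions $q*w$ with $w$ in the unit ball of $L^2(D)$. By Cauchy--Schwarz, they satisfy $|q*w|\leq\Psi_D$. As $E$ is increasing, the left side is at least $y(u)=\Phi(\Phi^{-1}(\alpha)+u)$. Since $y'\geq cy(1-y)$, we get $y(u)-\alpha\geq\alpha(1-\alpha)(1-e^{-cu})$.
\end{proof}

Given $M>0$, let $\chi_z:\R^d\to[-\infty,M]$ be translates of one continuous function, with $\chi_z=M$ on $B(z,25)$ and $\chi_z=-\infty$ outside $B(z,26)$. For finite $\Xi\subset\Z^d$, define
\[
g^\Xi=g\vee\max_{z\in\Xi}\chi_z,\qquad g_\Xi=g\wedge\min_{z\in\Xi}(-\chi_z).
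\]
The next lemma plays the role of the comparison with a noised field in \cite{Sev}.

\begin{lemma}[Sparse bumps]\label{LemDom}
For every $M$ there is $p\in(0,1)$ with the following property. If $\Xi$ is independent of $g$ and contains each point of a given finite subset of $\Z^d$ independently with probability at most $p$, then $g^\Xi\preceq g+s$ and $g_\Xi\succeq g-s$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $g^\Xi$. Let $D_z$ be the union of the unit cells inside $B(z,27)$, and choose $u\in(0,1]$ such that $u\sum_z\Psi_{D_z}\leq s$. Fix $z$ and an increasing event $E$. Condition on the noise outside $D_z$, and let $\alpha$ and $\alpha'$ be the conditional probabilities of $\{g\in E\}$ and $\{g\vee\chi_z\in E\}$. The increasing event $\{g\geq\chi_z\}$ is independent of the conditioning. By the Cameron--Martin theorem, its probability $\varpi$ is positive. The conditional covariance of $g$ is non-negative, so FKG gives $\alpha\geq\alpha'\varpi$. Hence
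\[
\alpha'-\alpha\leq\min(\alpha/\varpi,1-\alpha)\leq2\alpha(1-\alpha)/\varpi .
\]
Let $\mathcal O_z$ be the random map that replaces $\varphi$ by $\varphi\vee\chi_z$ if $z\in\Xi$, and does nothing otherwise. If $p\leq c_0u\varpi/2$, Lemma \ref{LemIso} shows that $\mathcal O_zg\preceq g+u\Psi_{D_z}$. The maps $\mathcal O_z$ are independent and monotone, and $\mathcal O_z(\varphi+\Psi)\leq\mathcal O_z\varphi+\Psi$ for $\Psi\geq0$. Therefore
\[
\mathcal O_{z_1}\cdots\mathcal O_{z_k}g\preceq\mathcal O_{z_1}\cdots\mathcal O_{z_{k-1}}g+u\Psi_{D_{z_k}},
\]
and we conclude by induction on $k$.
\end{proof}

\subsection{A coupling across scales}\label{SubSecCoupling}

Separating the average of the noise in each cell, we can write
\[
g_j=g_j^\perp+\sum_{z\in\Z^d}Z_{j,z}\,\psi_z(\cdot/L_j),
\]
where the $Z_{j,z}$ are i.i.d.\ centred Gaussian variables independent of $g_j^\perp$.

Fix $A\geq1$. Let $Z$ have the law of $Z_{0,0}$ and let $\xi$ be an independent Bernoulli variable of parameter $p_A$. If $p_A>0$ is small enough, then
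\[
Z+(2A+s)\,\xi\,\ind_{\{|Z|\leq A\}}\preceq Z+s .
\]
Indeed, the tail of the left side differs from that of $Z$ only on a compact interval, and there by at most $p_A$. So, using an independent uniform variable $\mathsf U_{j,z}$ for each cell, we can define $Z'_{j,z}$ as a function of $(Z_{j,z},\mathsf U_{j,z})$ in such a way that
\[
Z'_{j,z}\overset{(d)}=Z_{j,z},\qquad Z'_{j,z}\geq Z_{j,z}-s,\qquad\P(Z'_{j,z}\geq Z_{j,z}+2A\mid Z_{j,z})\geq p_A\ \text{ on }\{|Z_{j,z}|\leq A\}.
\]
We call the cell \textit{boosted} if $Z'_{j,z}\geq Z_{j,z}+2A$.

Now fix $n$. All cells of level $n$ are \textit{active}. A cell of level $j<n$ is active if its parent and all the neighbours of its parent are active and boosted. Define
\[
\Delta_j=\sum_{z\text{ active}}(Z'_{j,z}-Z_{j,z})\,\psi_z(\cdot/L_j),\qquad F_n'=\sum_{j=0}^n\sigma_j(g_j+\Delta_j),\qquad F'_{-1}=0 .
\]
Note that the notion of active cell depends on $n$.

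\begin{lemma}\label{LemCoupling}
The field $F'_n$ has the following properties.
\begin{enumerate}
\item It has the same law as $F_n$.
\item $F_n'\geq F_n-s\sigma_n$ everywhere.
\item $F'_n(x)$ is determined by the noise and the uniform variables of the cells within distance $3L_n$ of $x$.
\item If all cells of level $n$ within distance $5L_n$ of $x$ are boosted, then
\[
F'_n(x)\geq F'_{n-1}(x)+\sigma_n(g_n(x)+2A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The set of active cells of level $j$ depends only on the higher levels. Given these levels, $g_j+\Delta_j$ has the law of $g_j$. This proves (1).

We always have $\Delta_j\geq-s$. Suppose that $j<n$ and $\Delta_j(x)\neq0$. Then $x$ is within distance $L_j/2$ of an active cell of level $j$. Every cell of level $j+1$ that affects $x$ is the parent of this cell or a neighbour of the parent, so $\Delta_{j+1}(x)\geq2A$. Applying this repeatedly from the least $j$ with $\Delta_j(x)\neq0$, and using $2A\sigma_{j+1}\geq s\sigma_j$, we get (2).

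Tracing the definition upwards, the activity of the cells that affect $x$ involves only cells of level $i$ within distance $3L_i$ of $x$. This gives (3). Under the assumption of (4), all cells of level $n-1$ within distance $3L_n$ of $x$ are active. Hence $\Delta_0(x),\dots,\Delta_{n-1}(x)$ take the same values as in the definition of $F'_{n-1}$, while $\Delta_n(x)\geq2A$.
\end{proof}

\section{Percolation preliminaries}\label{SecPerc}

In this section, we recall the OSSS inequality and a convenient form of the Peierls argument.

Consider a finite product of probability spaces, an event $E$, and a randomized algorithm that reveals coordinates one at a time until it has determined whether $E$ occurs. Let $\delta_i$ be the probability that coordinate $i$ is revealed. Let $\alpha_i$ be the conditional probability of $E$ given all the other coordinates, and $\Inf_i=2\E[\alpha_i(1-\alpha_i)]$. The OSSS inequality \cite{OSSS}, in the form given in \cite{DRT2}, states that
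\begin{equation}\label{EqOSSS}
\P(E)(1-\P(E))\leq\sum_i\delta_i\Inf_i .
\end{equation}

On $\Z^d$, \textit{connected} refers to nearest-neighbour adjacency, and \textit{$*$-connected} to adjacency at distance $1$ for the supremum norm. Let $\Lambda$ be a cube of $\Z^d$. We say that $\BB\subset\Lambda$ is \textit{$k$-sparse} if every $*$-connected subset of $\Lambda$ with $k$ vertices has fewer than $k/2$ of them in $\BB$. A random set is \textit{$50$-dependent} if its restrictions to sets at distance more than $50$ are independent.

\begin{lemma}\label{LemSparse}
There is $\eps_*=\eps_*(d)\in(0,1)$ such that the following hold.
\begin{enumerate}
\item If $\BB\subset\Lambda$ is $50$-dependent and contains each vertex with probability at most $\eps_*$, then it is $k$-sparse with probability at least $1-|\Lambda|e^{-k}$.
\item If $\Lambda$ has diameter at least $k$, and $\BB_1,\BB_2$ are $k$-sparse, then $\Lambda\setminus(\BB_1\cup\BB_2)$ has a connected component that meets every connected subset of $\Lambda$ of diameter at least $k$.
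\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $|\Lambda|C^k$ choices of a $*$-connected set of $k$ vertices together with a subset of it. Any $k/2$ vertices include $ck$ vertices at mutual distances more than $50$. This gives (1).

In (2), each $*$-component $X$ of $\BB_1\cup\BB_2$ has fewer than $k$ vertices. Its bounding box thus has diameter less than $k$ and does not disconnect $\Lambda$. Call \textit{hull} of $X$ the union of $X$ and of the vertices that $X$ separates from the outside of this box. The vertices outside the hull that are $*$-adjacent to $X$ form a connected set \cite{DP,Tim}, which avoids $\BB_1\cup\BB_2$. If the hull is maximal for inclusion, this set lies outside all hulls. By making detours around the maximal hulls, we see that the vertices outside all hulls belong to a single component. A connected set of diameter at least $k$ is not contained in a maximal hull, so it contains such a vertex.
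\end{proof}

For a path $Q$ and $\rho>0$, the \textit{trace of $Q$ at scale $\rho$} is $\{v\in\Z^d:Q\cap B(\rho v,\rho/2)\neq\emptyset\}$. It is connected, and its diameter is at least $\operatorname{diam}(Q)/\rho-1$.

\section{Thresholds of the truncated fields}\label{SecInd}

In this section, we show that $F_n$ has a threshold $t_n$ that is sharp up to $\eta\sigma_n$, on distances comparable to $L_n$. We start with the statement and with two estimates that follow from it. We then carry out the induction, first above and then below the threshold.

\subsection{Set-up and basic estimates}

Given a level $t_n$, we need to measure how well $F'_n$ connects two prescribed paths. For $x\in L_n\Z^d$ and an integer $r\geq1$, write $\rho=rL_n$ and define
\[
e_n(x,r)=\sup_{Q,Q'}\ \P\big(Q\not\lr Q'\text{ in }\{F'_n>t_n-\eta\sigma_n\}\cap B(x,20\rho)\ \big|\ \text{the noise}\big).
\]
The supremum is over all paths $Q,Q'\subset B(x,10\rho)$ of diameter at least $\rho$. These paths need not lie in any excursion set. The conditional probability is over the uniform variables of Section \ref{SubSecCoupling}. The law of $e_n(x,r)$ does not depend on $x$.

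\begin{prop}[Uniform sharpness]\label{PropMain}
There exist constants $\lambda_0<1$, $\Gamma$, $A$, $r_0$ and $K_0$ with the following property. For every perfect square $K\geq K_0$ and every $\lambda\in[\lambda_0,1)$, there are levels $t_{-1}=0,t_0,t_1,\dots$ such that, for all $n\geq0$,
\begin{align}
&\gamma\sigma_n\leq t_n-t_{n-1}\leq\Gamma\sigma_n,\tag{$\mathrm T_n$}\\
&\P\big(B(rL_n)\lr\partial B(2rL_n)\text{ in }\{F_n>t_n+\eta\sigma_n\}\big)\leq e^{-\sqrt r}\quad\text{for all }r\geq r_0,\tag{$\mathrm S_n$}\\
&\E[e_n(0,r)]\leq e^{-\sqrt r}\quad\text{for all integers }r\geq r_0.\tag{$\mathrm G_n$}
\end{align}
\end{prop}

Note that $(\mathrm S_{-1})$ and $(\mathrm G_{-1})$ hold trivially. The constants will be chosen in the order
\[
\lambda_0,\quad\eps_0,\quad\Gamma,\quad R_1,\quad A,\quad H,\quad r_0,\quad K_0,
\]
where $\eps_0$, $R_1$ and $H$ are introduced below. We write $o(1)$ for a quantity that tends to $0$ as $K\to\infty$, with the earlier constants fixed, uniformly in $n$ and $\lambda$.

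The first lemma is the form in which $(\mathrm G_n)$ is mostly used.

\begin{lemma}[Chaining]\label{LemChain}
Assume $(\mathrm G_n)$. Let $r\geq r_0$ be an integer, $\rho=rL_n$, and $V\subset\Z^d$ a finite set. Let $Q_1,\dots,Q_k$ be paths of diameter at least $\rho$, which are functions of the noise and of other variables independent of the $\mathsf U_{j,z}$. With probability at least $1-(3^d+k)|V|e^{-\sqrt r}$, there are path-connected sets
\[
X_v\subset\{F'_n>t_n-2\eta\sigma_n\}\cap B(\rho v,20\rho),\qquad v\in V,
\]
such that $X_v$ meets $X_w$ whenever $|v-w|=1$, and $X_v$ meets $Q_i$ whenever $Q_i$ meets $B(\rho v,\rho)$.
\end{lemma}

\begin{proof}
Apply $(\mathrm G_n)$ to two fixed segments, one inside $B(\rho v,\rho)$ and one outside $B(\rho v,2\rho)$. Since $F'_n$ has the law of $F_n$, with probability at least $1-e^{-\sqrt r}$ there is a path $P_v\subset\{F_n>t_n-\eta\sigma_n\}\cap B(\rho v,2\rho)$ of diameter at least $\rho$. Select it as a function of the noise. By Lemma \ref{LemCoupling}(2), it lies in $\{F'_n>t_n-2\eta\sigma_n\}$.

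Now join $P_v$ to each adjacent $P_w$, and to a subpath of each $Q_i$ that meets $B(\rho v,\rho)$. By $(\mathrm G_n)$, each of these connections fails with probability at most $e^{-\sqrt r}$. Let $X_v$ be the union of $P_v$ and of the connecting paths.
\end{proof}

The second lemma contains the large deviation mechanism described in the introduction. Put $c_1=\gamma^2/32$, and fix $\lambda_0\in[e^{-c_1/2},1)$ such that $\lambda_0\gamma/4-2(1-\lambda_0)\geq\gamma/8$.

\begin{lemma}[Arm estimate]\label{LemArm}
Let $K$ be large and $0\leq n\leq\infty$. Assume $(\mathrm T_k)$ and $(\mathrm S_k)$ for $0\leq k<n$. Let $0\leq j\leq i\leq n$ be integers, and suppose that
\[
h\geq t_{i-1}+\gamma\sum_{k=i}^n\sigma_k-\sigma_i .
\]
Then
\[
\P\big(B(3L_j)\lr\partial B(L_i)\text{ in }\{F_n>h\}\big)\leq4e^{-c_1(i-j)}.
\]
\end{lemma}

\begin{proof}
For $j\leq m<i$, let $\mathcal S_m$ be the event in $(\mathrm S_m)$ with $r=\sqrt K$. Define
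\[
\xi_k=\sup_{B(2L_k/\sqrt K)}g_k-\gamma,\qquad S_m=\sum_{k=m+1}^n\lambda^{k-m}\xi_k .
\]
The event $\mathcal S_m$ depends on the noise of the layers $0,\dots,m$ in $B(L_{m+1})\setminus B(L_m)$, and $\xi_k$ on the noise of layer $k$ in $B(L_k)$. So the events $\mathcal S_m$ and the variables $\xi_k$ are all independent.

Suppose that the arm exists and that $\mathcal S_m$ does not occur. Then the arm contains a point of $B(2\sqrt KL_m)$ where $F_m\leq t_m+\eta\sigma_m$. Evaluating $F_n-F_m$ at this point and using $(\mathrm T_k)$, we obtain
\[
\sum_{k=m+1}^n\sigma_k(\xi_k+\gamma)>h-t_m-\eta\sigma_m\geq\gamma\sum_{k=m+1}^n\sigma_k-2\sigma_m .
\]
In other words, $S_m>-2$. Hence the arm forces all the indicators $I_m=\ind_{\{S_m>-2\}\cup\mathcal S_m}$, $j\leq m<i$, to equal $1$.

For $K$ large, $\E\xi_k\leq-\gamma/2$. Put $u=\gamma/2$. By Gaussian concentration of the supremum,
\[
\E e^{v\xi_k}\leq e^{-v\gamma/2+v^2/2}\leq e^{-v\gamma/4}\qquad\text{for }0\leq v\leq u .
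\]
Let $Y_m=\max(S_m+2,0)$ and $\xi'_k=\lambda\xi_k+2(1-\lambda)$. Then $\E e^{uY_i}\leq1+e^{2u}\leq4$, and the choice of $\lambda_0$ gives $\E e^{u\xi'_k}\leq e^{-2c_1}$. Since $S_m=\lambda(S_{m+1}+\xi_{m+1})$, we have $S_m+2\leq Y_{m+1}+\xi'_{m+1}$. Distinguishing whether $S_m>-2$ or not, we get
\[
I_m\,e^{uY_m}\leq e^{uY_{m+1}}\big(e^{u\xi'_{m+1}}+\ind_{\mathcal S_m}\big).
\]
Iterating this and using independence,
\[
\E\Big[\prod_{m=j}^{i-1}I_m\Big]\leq4\big(e^{-2c_1}+e^{-K^{1/4}}\big)^{i-j}\leq4e^{-c_1(i-j)}
\]
for $K$ large.
\end{proof}

\subsection{The subcritical side}\label{SubSecSub}

Fix $n\geq0$ and assume that the conclusions of Proposition \ref{PropMain} hold at all earlier stages. Until the end of Section \ref{SecInd}, we rescale space and heights, and shift the heights, so that
\[
L_n=1,\qquad\sigma_n=1,\qquad t_{n-1}=0 .
\]
We write $g=g_n$, $G=F_{n-1}$ and $F=F_n=G+g$, as well as $G'=F'_{n-1}$ and $F'=F'_n$. Since $L_{n-1}=1/K$ and $\sigma_{n-1}\leq2$, we have $G'\geq G-2s$, and Lemma \ref{LemChain} at stage $n-1$ produces sets contained in $\{G'>-\gamma\}$. Moreover, covering a fixed box by boxes of radius $1/5$, we deduce from $(\mathrm S_{n-1})$ that
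\begin{equation}\label{EqSmall}
\P\big(\{G>2\eta\}\text{ contains a path of diameter at least }1\text{ in a given fixed box}\big)=o(1).
\end{equation}

Let $\pi_h(R)=\P(B(3)\lr\partial B(R)\text{ in }\{F>h\})$ for $R>3$, and $\pi_h(R)=1$ for $R\leq3$. By the Cameron--Martin theorem, $\pi_h(R)$ is smooth in $h$. The algorithm in the next proof is that of \cite{DRT1}, applied to cells of white noise as in \cite{MV,DM}. Lemma \ref{LemArm} is what makes the constant independent of the number of layers.

\begin{lemma}\label{LemDiff}
There is a constant $c_2>0$, independent of $n$, $K$ and $\lambda$, such that for $h\geq0$ and $R\geq6$,
\[
-\partial_h\pi_h(R)\geq c_2\,\frac{R}{\int_0^R\pi_h(y)\,dy}\,\pi_h(R)(1-\pi_h(R)).
\]
\end{lemma}

\begin{proof}
Let $E$ be the event defining $\pi_h(R)$. We apply \eqref{EqOSSS}, with one coordinate for each cell $(j,z)$, $0\leq j\leq n$, whose noise affects $B(R)$.

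\textit{Influences.} Let $\Psi_{j,z}$ be the function $\Psi_D$ of the cell $(j,z)$, at scale $L_j$. By the Cameron--Martin theorem, $\P(F+\sigma_j\sum_zu_z\Psi_{j,z}\in E)$ is a smooth function of $(u_z)$. By Lemma \ref{LemIso}, applied conditionally on the other layers, its partial derivative in $u_z$ at $0$ is at least $c_0\Inf_{j,z}/2$. As $\sum_z\Psi_{j,z}\leq3^d$ and $E$ is increasing,
\begin{equation}\label{EqInf}
\sum_z\Inf_{j,z}\leq C\lambda^{-(n-j)}\,(-\partial_h\pi_h(R)).
\end{equation}

\textit{Revealment.} Choose $k$ uniformly in $[3,R]$. To \textit{examine} a cell of level $0$ is to reveal all the coordinates that affect it. We examine the cells of level $0$ that touch $\partial B(k)$. We then keep examining those that touch the part of $\{F>h\}\cap B(R)$ found so far to be connected to $\partial B(k)$. This determines $E$.

Let $x$ be the centre of the cell $(j,z)$, and let $y=\big||x|-k\big|$. This cell is revealed only if $y\leq3L_j$ or $B(x,3L_j)\lr\partial B(x,y)$ in $\{F>h\}$. Since $h\geq t_{n-1}$, Lemma \ref{LemArm} applies for all $j\leq i\leq n$. Given $k$, the probability of being revealed is therefore at most
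\[
1\ \text{ if }y<L_j,\qquad4e^{-c_1(i-j)}\ \text{ if }L_i\leq y<L_{i+1}\leq1,\ i\geq j,\qquad4e^{-c_1(n-j)}\pi_h(y)\ \text{ if }y\geq1 .
\]
In the last case we used that $F$ is independent inside $B(x,1)$ and outside $B(x,3)$. Averaging over $k$, with $L_i=K^{i-n}$, we obtain
\[
\delta_{j,z}\leq Ce^{-c_1(n-j)}\,\frac1R\int_0^R\pi_h(y)\,dy .
\]
We combine this with \eqref{EqInf}. The sum over $j$ is bounded because $\lambda\geq e^{-c_1/2}$.
\end{proof}

Choose $\eps_0<\theta_g/2$ so small that $\exp(-c_2/(4\sqrt\eps))\leq\eps^{2d+2}$ for all $\eps\leq\eps_0$, and that $\sum_{i\geq0}\eps_0^{(2d+2)^i/2}\leq\eta$. Then choose $\Gamma\geq2$ with $\P(\sup_{B(4)}g>\Gamma-1)\leq\eps_0/2$.

\begin{lemma}[Definition of the threshold]\label{LemThreshold}
Let $R_1\geq6$ be fixed. For $K$ large, there is $t\in[\gamma,\Gamma]$ such that $\pi_t(R_1)=\eps_0$. If $r_0$ is large enough in terms of $R_1$, then $t_n=t$ satisfies $(\mathrm T_n)$ and $(\mathrm S_n)$.
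\end{lemma}

\begin{proof}
Put $\rho=K^{-1/2}$. With probability at least $\theta_g-o(1)$, there is a path from $0$ to $\partial B(R_1+1)$ such that $g>2\gamma$ within distance $21\rho$ of it. Apply Lemma \ref{LemChain} at stage $n-1$, with $r=\sqrt K$, $k=0$ and $V=\Z^d\cap B((R_1+2)/\rho)$. It fails with probability $o(1)$. The union of the $X_v$ over the trace of the path at scale $\rho$ joins $B(3)$ to $\partial B(R_1)$ in $\{G'+g>\gamma\}$. Since $G'+g$ has the law of $F$, we get $\pi_\gamma(R_1)>\eps_0$.

On the other hand, if $\sup_{B(4)}g\leq\Gamma-1$, a crossing of $B(4)\setminus B(3)$ in $\{F>\Gamma\}$ lies in $\{G>1\}$. By \eqref{EqSmall}, $\pi_\Gamma(R_1)<\eps_0$. So $t$ exists by continuity, and $(\mathrm T_n)$ holds.

For $(\mathrm S_n)$ we use an iteration in the manner of Menshikov \cite{Men}. Suppose that $h\geq0$, $R\geq6$ and $\pi_h(R)\leq\eps\leq\eps_0$. At all levels above $h$, the average of $\pi$ over $[0,R/\eps]$ is at most $2\eps$. Integrating Lemma \ref{LemDiff} gives
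\[
\pi_{h+\sqrt\eps}(R/\eps)\leq\exp(-c_2/(4\sqrt\eps))\leq\eps^{2d+2}.
\]
Iterate this, starting from $(t,R_1,\eps_0)$. The level increases by at most $\eta$ in total, and $R^d\eps$ tends to $0$. Hence there is $R_*$, depending only on $R_1$, such that
\[
\P\big(B(R_*)\lr\partial B(3R_*)\text{ in }\{F>t+\eta\}\big)\leq CR_*^d\,\pi_{t+\eta}(R_*)\leq\eps_* .
\]
Call $v\in\Z^d$ bad if the translate of this event by $R_*v$ occurs. For $r>6R_*$, the trace at scale $R_*$ of a crossing from $B(r)$ to $\partial B(2r)$ is a connected set of at least $\lfloor r/R_*\rfloor$ bad vertices. By Lemma \ref{LemSparse}(1), this has probability at most $Cr^de^{-r/R_*}$, which is less than $e^{-\sqrt r}$ for $r$ large.
\end{proof}

\subsection{The supercritical side}

It remains to choose $R_1$ and to prove $(\mathrm G_n)$. Write $\Lambda_H=\Z^d\cap B(H)$. The \textit{inner boundary} of $V\subset\Lambda_H$ is the set of vertices of $V$ that have a nearest neighbour in $\Lambda_H\setminus V$.

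\begin{defn}
Let $\ell$ be an integer and $H$ a perfect square. An $(\ell,H)$-net is a path in $\{F>t-4s\}\cap B(2\ell H)$ that meets $B(\ell v,\ell)$ for all $v$ in some set $V\subset\Lambda_H$. The set $V$ is required to be connected, of diameter at least $H$, and to have a $\sqrt H$-sparse inner boundary.
\end{defn}

Put $\eps_2=3^{-d}\eps_*$. The main step is to show that nets exist as soon as the one-arm probability is not too small at one fixed scale.

\begin{lemma}[Existence of nets]\label{LemNet}
There are constants $R_1\geq6$ and $H_0$, not depending on $A$ or $r_0$, with the following property. Fix a perfect square $H\geq H_0$, and let $K$ be large. If $t\in[\gamma,\Gamma]$ and $\pi_t(R_1)\geq\eps_0$, then there is a multiple $\ell$ of $10$, with $10\leq\ell\leq10R_1$, such that an $(\ell,H)$-net exists with probability at least $1-\eps_2/2$.
\end{lemma}

We first finish the induction using this lemma, and prove the lemma afterwards.

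\begin{proof}[Proof of Proposition \ref{PropMain}]
Take $R_1$ from Lemma \ref{LemNet} and $t_n=t$ from Lemma \ref{LemThreshold}. Only $(\mathrm G_n)$ is left. Recall that $\eta=5s$ and $F'\geq F-s$.

\textit{Step 1: gluing at one fixed scale.} Call $v\in\Z^d$ \textit{nice} if the following three conditions hold:
\begin{itemize}
\item $g\geq-A$ on $B(\ell v,21\ell)$;
\item $|Z_{n,z}|\leq A$ for all unit cells that meet this box;
\item $e_{n-1}(\ell v,\ell K)\leq1/2$.
\end{itemize}
Choose $A\geq\Gamma+1$ such that, for every $\ell\leq10R_1$, the first two conditions hold with probability at least $1-\eps_*/2$. By $(\mathrm G_{n-1})$, the third holds with probability $1-o(1)$. So Lemma \ref{LemSparse}(1) applies to the set of vertices that are not nice.

Condition on the noise, and let $v$ be nice. With probability at least some $p_2=p_2(A,R_1)>0$, all unit cells meeting $B(\ell v,21\ell)$ are boosted. In that case, Lemma \ref{LemCoupling}(4) gives $F'\geq G'+A$ on $B(\ell v,20\ell)$, so that $\{G'>-2\eta\}\subset\{F'>t\}$ there. The field $G'$ is independent of the boosts at level $n$. We conclude that any two given paths of diameter at least $\ell$ that meet $B(\ell v,\ell)$ are joined in $\{F'>t\}\cap B(\ell v,20\ell)$ with conditional probability at least $p_2/2$. These attempts are conditionally independent for vertices at mutual distances more than $50$.

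Now fix a large perfect square $H\geq H_0$ such that
\[
|\Lambda_H|e^{-\sqrt H}\leq\eps_2/2,\qquad2(1-p_2/2)^{\sqrt H/30}\leq\eps_2,
\]
and put $\rho=\ell H/10$. Let $\mathcal G$ be the event that a net exists and that the vertices of $\Lambda_H$ that are not nice form a $\sqrt H$-sparse set. Then $\P(\mathcal G)\geq1-\eps_2$, and $\mathcal G$ depends only on the noise in $B(21\rho)$.

On $\mathcal G$, select a net and its set $V$. Apply Lemma \ref{LemSparse}(2) to the inner boundary of $V$ and to the vertices that are not nice. The resulting component meets $V$ and avoids its inner boundary, so it is contained in $V$. Thus every connected subset of $\Lambda_H$ of diameter at least $\sqrt H$ contains a nice vertex of $V$.

Let $Q\subset B(5\rho)$ be a path of diameter at least $\rho$. Its trace at scale $\ell$ contains at least $\sqrt H/30$ connected pieces of diameter at least $\sqrt H$, at mutual distances more than $50$. Each piece provides one attempt to join $Q$ to the net. The net itself lies in $\{F'>t-\eta\}$. Hence, on $\mathcal G$, for all paths $Q,Q'\subset B(5\rho)$ of diameter at least $\rho$,
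\begin{equation}\label{EqLocalGlue}
\P\big(Q\not\lr Q'\text{ in }\{F'>t-\eta\}\cap B(20\rho)\ \big|\ \text{the noise}\big)\leq\eps_2 .
\end{equation}
Taking for $Q$ a segment in $B(\rho)$, we also see that the net meets $B(2\rho)$. So it has a subpath $P_0\subset B(3\rho)$ of diameter at least $\rho$.

\textit{Step 2: all larger scales.} Let $r$ be large, $\Lambda=\Z^d\cap B(11r/\rho)$ and $k=\lfloor r/(2\rho)\rfloor$. When the translate of $\mathcal G$ by $\rho v$ occurs, denote by $P_v$ the corresponding path. Let $\BB_1$ be the set of $v\in\Lambda$ such that this translate fails at $v$ or at a nearest neighbour of $v$. It is $50$-dependent, and contains each vertex with probability at most $(2d+1)\eps_2\leq\eps_*$.

Condition on the noise, suppose that $\BB_1$ is $k$-sparse, and fix paths $Q,Q'\subset B(10r)$ of diameter at least $r$. For $v\in\Lambda\setminus\BB_1$, we try to join $P_v$, in $\{F'>t-\eta\}\cap B(\rho v,20\rho)$, to each $P_w$ with $w$ a nearest neighbour of $v$. We also try to join it to $Q$ and to $Q'$, whenever they meet $B(\rho v,\rho)$. Let $\BB_2$ be the set of $v$ where one of these attempts fails. Conditionally on the noise, $\BB_2$ is $50$-dependent. By \eqref{EqLocalGlue}, it contains each vertex with probability at most $(2d+2)\eps_2\leq\eps_*$.

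If $\BB_2$ is $k$-sparse too, Lemma \ref{LemSparse}(2) gives a path in $\Lambda\setminus(\BB_1\cup\BB_2)$ between the traces of $Q$ and $Q'$ at scale $\rho$. Following it, we join $Q$ to $Q'$ in $\{F'>t-\eta\}\cap B(20r)$. Therefore
\[
\E[e_n(0,r)]\leq2|\Lambda|e^{-k}\leq e^{-\sqrt r}
\]
for $r\geq r_0$. Since $\rho\leq R_1H$, the constant $r_0$ can be chosen in terms of $R_1$ and $H$ only. Finally, we take $K_0\geq r_0^2$ large enough for the finitely many $o(1)$ terms in the proof.
\end{proof}

We now turn to the lemma. We first build the net in an easier model, in which a sparse set of cubes is declared open. This follows the dynamic renormalization of Grimmett and Marstrand \cite{GM}. We then replace these cubes by bumps of $g$, inside which the finer layers provide the connections.

\begin{proof}[Proof of Lemma \ref{LemNet}]
Take $M=\Gamma+1$, and let $p$ be given by Lemma \ref{LemDom}. Let $J=J(d)$ be the constant from Step 4 below, and $p'=p/J$. Let $\eps_1>0$ be small in terms of $d$ only. Choose $N$, and then $\delta$, such that
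\[
(1-p')^N\leq\eps_1,\qquad p^{-N}\delta^{1/(d2^d)}\leq\eps_1/2 .
\]
For an integer $b\geq2$, choose integers $m(b)\geq b$ and $R(b)$ such that
\[
\big(1-p'^{\,(2b+1)^d}\big)^{\lfloor m(b)/(3b)\rfloor}\leq\eps_1,\qquad R(b)=2d\,(m(b)+4).
\]

\textit{Step 1: choice of scales.} Let $k$ satisfy $(1-\eps_0)^k\leq\delta/2$. Define $\varrho_1=4$, $b_i=4k\varrho_i$ and $\varrho_{i+1}=2R(b_i)$. Put $R_1=\varrho_{i_0+1}$, where $i_0=\lceil2k/\delta\rceil$. For some $i\leq i_0$, we have $\pi_t(\varrho_i)-\pi_t(\varrho_{i+1})\leq\delta/(2k)$. Fix such an $i$, and write $b=b_i$, $m=m(b)$, $R=R(b)$ and $\ell=10R$.

Place $k$ points in $B(b-3)$ at mutual distances at least $3\varrho_i$. The arm events up to distance $\varrho_i$ around them are independent, and each has probability at least $\eps_0$. So, with probability at least $1-\delta$, one of them occurs and there is even an arm up to distance $2R$. In that case $B(b)\lr\partial B(R)$ in $\{F>t\}$.

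Call \textit{face} any image of $\{R\}\times[0,R]^{d-1}$ under a symmetry of the cube. The $d2^d$ faces cover $\partial B(R)$. By symmetry and FKG, for each face $T$,
\begin{equation}\label{EqFace}
\P\big(B(b)\not\lr T\text{ in }\{F>t\}\cap B(R)\big)\leq\delta^{1/(d2^d)}.
\end{equation}

\textit{Step 2: robust connections.} We adapt the sprinkling argument of \cite{ACCFR}. Let $\mathcal R$ be the event that, for every $I\subset\Z^d$ with $|I|\leq N$, there is a path from $B(b)$ to $T$ in $\{F>t-s\}\cap B(R)$ that avoids $\bigcup_{z\in I}B(z,1)$.

Let $\Xi$ contain each point of $\Z^d\cap B(R+1)$ independently with probability $p$. If $\mathcal R$ fails, then with conditional probability at least $p^N$ the set $\Xi$ contains a blocking set $I$. In that case, any path from $B(b)$ to $T$ in $\{G+g_\Xi>t-s\}\cap B(R)$ meets some $B(z,1)$ with $z\in\Xi$. It then has a subpath of diameter at least $1$ on which $G>t-s+M>2\eta$. By \eqref{EqSmall}, \eqref{EqFace} and the relation $g_\Xi\succeq g-s$,
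\[
p^N\,\P(\mathcal R^c)\leq\delta^{1/(d2^d)}+o(1).
\]
So $\P(\mathcal R^c)\leq\eps_1$ for $K$ large.

\textit{Step 3: one move of the exploration.} To each $z\in\Z^d$ we attach $J$ coins of parameter $p'$, independent of everything else. To \textit{query} $z$ is to look at its next unused coin. We grow a path-connected set $\CC$, made of subsets of $\{F>t-s\}$ and of cubes $B(z,5)$ for which a query has succeeded. At all times, the noise of all layers has been revealed only in unit cells within distance $1$ of $\CC$. Given the past, the remaining noise has its original law.

Suppose that $\CC$ has diameter at least $2m$. A \textit{move} from $y\in\CC$ towards a face $T$ has three parts.
\begin{enumerate}
\item[(a)] Choose $\lfloor m/(3b)\rfloor$ lattice points in $B(y,m)$, within distance $1$ of $\CC$ and at mutual distances more than $2b$. For each such point $x$, query all the sites of $B(x,b)$. If all these queries succeed for some $x$, add the corresponding cubes to $\CC$, for one such $x$. Otherwise the move fails. Call the resulting set $\CC_0$. It contains $B(x,b)$.
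\item[(b)] Query the sites $z\in B(x,R+1)$ within distance $4$ of $\CC_0$, and add the cubes $B(z,5)$ of the successful ones.
\item[(c)] Add the components of $\{F>t-s\}\cap B(x,R)$ that meet the current set. They are found by repeatedly revealing the unit cells within distance $1$ of the part found so far.
\end{enumerate}
The move \textit{succeeds} if $\CC$ now has a point $y'$ within distance $4$ of $x+T$. Such a point is within distance $R/(2d)$ of $y+T$. The very first move starts from $\CC=\emptyset$ and $y=0$, and we drop in (a) the requirement of being close to $\CC$. If it succeeds, $\CC$ has diameter at least $2m$ from then on.

We claim that, given the past, a move fails with probability at most $3\eps_1$. Part (a) fails with probability at most $\eps_1$. Suppose that it does not fail, and that $x+T$ is at distance more than $3$ from $\CC_0$, since otherwise we are done. Replace the noise revealed so far by an independent copy, and call $\widetilde F$ the resulting field. Given the past, it has the law of $F$. It agrees with $F$ at all points at distance at least $3$ from $\CC_0$.

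Let $\Sigma$ be the set of points at distance exactly $3$ from $\CC_0$ that are joined to $x+T$ by a path in $\{F>t-s\}\cap B(x,R)$ staying at distance at least $3$ from $\CC_0$. Every path from $x+T$ to $B(x,b)$ in $\{\widetilde F>t-s\}\cap B(x,R)$ meets $\Sigma$. By Step 2, with probability at least $1-\eps_1$, more than $N$ lattice points lie within distance $1$ of $\Sigma$. All of them are queried in (b), with coins independent of $\Sigma$. With probability at least $1-\eps_1$, one of these queries succeeds. Its cube meets both $\CC_0$ and $\Sigma$, so (c) reaches $x+T$. This proves the claim.

\textit{Step 4: steering.} Let $v,v'$ be nearest neighbours in $\Z^d$, let $w=\ell v'$, and let $y\in\CC\cap B(\ell v,2R)$. To \textit{test} the edge from $v$ to $v'$, we make moves until one fails or $y\in B(w,2R)$. At each move, we choose the face that is normal to a coordinate maximizing $|y_i-w_i|$, and that points towards $w$ in every coordinate.

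Consider the quantity $\sum_i(|y_i-w_i|-R)_+$, which is initially at most $(d+10)R$. A successful move decreases the term of the chosen coordinate by at least $R-R/(2d)$, and increases each other term by at most $R/(2d)$. So the sum decreases by at least $R/2$. A test therefore uses at most $2d+20$ moves, all inside $B(w,(d+14)R)$. Given the past, it fails with probability at most $\eps'=3(2d+20)\eps_1$. If each edge is tested at most once, each site is queried at most $J$ times, for some $J=J(d)$.

If the first move succeeds, set $V=\{0\}$. As long as there is an untested edge from some $v\in V$ to some $v'\in\Lambda_H\setminus V$, test it, and add $v'$ to $V$ if the test succeeds. The set of failed edges is stochastically dominated by an i.i.d.\ set of density $\eps'$. At the end, $V$ is connected, and every edge from $V$ to $\Lambda_H\setminus V$ has failed. We use Lemma \ref{LemSparse}(1) for the endpoints of the failed edges, together with the fact that the Bernoulli percolation probability tends to $1$ with the parameter. For $\eps_1$ small and $H\geq H_0$, we obtain that with probability at least $1-\eps_2/4$ the set $V$ has diameter at least $H$ and a $\sqrt H$-sparse inner boundary. Moreover, $\CC\subset B(2\ell H-30)$.

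\textit{Step 5: removing the open cubes.} Now let $\Xi$ be the set of sites of $B(2\ell H)$ with at least one successful coin. It is i.i.d.\ with density at most $p$, and independent of the noise. Let $O$ be the union of the cubes added to $\CC$. Every point of $\CC$ is within distance $R$ of $O$, so $O$ meets $B(\ell v,3R)$ for every $v\in V$. Distinct components of $O$ are at distance at least $1$. By the construction of $\CC$, they are linked into one connected set by paths $Q_1,Q_2,\dots$ in $\{F>t-s\}\cap B(2\ell H-30)$, each of which joins two distinct components. We need at most $(4\ell H+1)^d$ such paths.

Apply Lemma \ref{LemChain} at stage $n-1$ to these paths, with $r=K$ and with all the lattice points of $B(2\ell H)$. It fails with probability $o(1)$. The union of the paths $Q_i$ and of the sets $X_z$, $z\in O\cap\Z^d$, is path-connected. It is contained in $B(2\ell H)$ and meets $B(\ell v,\ell)$ for every $v\in V$. Each of these $X_z$ lies within distance $25$ of $\Xi$, so
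\[
G'+g^\Xi>M-\gamma\geq t\ \text{ on }X_z,\qquad G'+g^\Xi\geq F-2s>t-3s\ \text{ on }Q_i .
\]
Hence, with probability at least $1-\eps_2/4-o(1)$, the field $G'+g^\Xi-s$ has a net. Having a net is an increasing event. The field $G'$ has the law of $G$ and is independent of $g^\Xi$, and $g^\Xi-s\preceq g$ by Lemma \ref{LemDom}. Therefore $F$ has a net with at least the same probability.
\end{proof}

\section{Consequences for the critical exponents}\label{SecCons}

In this section, we return to the original units and use Proposition \ref{PropMain} to describe the transition of $f$. The levels $t_n$ increase to $h_c$, and the upper bounds then follow directly from Lemma \ref{LemArm}.

\begin{thm}[Density and one-arm bounds]\label{ThmMain}
Let $d\geq3$, and let $K$ be a sufficiently large perfect square. There are constants $0<a_0\leq\kappa$, depending only on $d$, $q$ and $K$, such that for every $a\in(0,a_0]$ the field \eqref{EqField} has $0<h_c<\infty$ and satisfies the following.
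\begin{enumerate}
\item For all $R\geq1$ and $\eps\in[0,1]$,
\[
\P\big(B(1)\lr\partial B(R)\text{ in }\{f>h_c-\eps\}\big)\leq5\max\big(R^{-\kappa},\eps^{2\kappa/a}\big).
\]
\item For all sufficiently small $\eps>0$, depending on $a$,
\[
\eps^{3d/a}\leq\theta(h_c-\eps)\leq5\,\eps^{2\kappa/a}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $\kappa=c_1/\log K$, and choose $a_0\leq\min(\kappa,1/3)$ such that $K^{-a_0/2}\geq\lambda_0$. By $(\mathrm T_n)$, the limit $t_\infty=\lim t_n$ exists and lies in $(0,\infty)$. We prove (1) and (2) with $t_\infty$ in place of $h_c$. They imply that $\theta(t_\infty)=0$ and that $\theta(h)>0$ for $h<t_\infty$, so that $h_c=t_\infty$.

\textit{Upper bounds.} Let $i\geq0$ be the largest integer with $L_i\leq R$ and $\sigma_i\geq\eps$. By $(\mathrm T_k)$, we have $t_\infty-\eps\geq t_{i-1}+\gamma\sum_{k\geq i}\sigma_k-\sigma_i$. Lemma \ref{LemArm}, with $n=\infty$ and $j=0$, bounds the probability in (1) by $4e^{-c_1i}\leq5e^{-c_1(i+1)}$. Now
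\[
e^{-c_1(i+1)}=L_{i+1}^{-\kappa}=\sigma_{i+1}^{2\kappa/a},
\]
and either $L_{i+1}>R$ or $\sigma_{i+1}<\eps$. This proves (1). Letting $R\to\infty$ gives the upper bound in (2).

\textit{Lower bound.} Let $n$ be the least integer such that $\sum_{m\geq n}(m+1+\Gamma)\sigma_m\leq\eps/3$. Put $\rho_m=mL_m$. As $\eps\to0$, we have $n\to\infty$ and $\rho_n=\eps^{-2/a+o(1)}$. Define $h_n=t_n-\sigma_n$, and $h_m=h_{m-1}-(m+1)\sigma_m$ for $m>n$. Then $h_m\geq t_\infty-\eps/3$ for all $m\geq n$. Let
\[
u_m=\P\big(B(20\rho_n)\lr\partial B(2\rho_{m+1})\text{ in }\{F_m>h_m\}\big).
\]

We use Lemma \ref{LemChain} at stage $m$, with $r=m$ and $V=\Lambda_{5K}$. The union of the sets $X_v$ is connected, lies in $\{F'_m>h_m\}$, and joins $B(20\rho_m)$ to $\partial B(2\rho_{m+1})$. For $m=n$, this gives $u_n\geq1-C_Ke^{-\sqrt n}$.

For $m>n$, select a path $Q\subset B(2\rho_m)$ that realizes the event defining $u_{m-1}$, if there is one. Its diameter is at least $\rho_m$. Except on an event of probability $Cm^de^{-m^2/4}$, we have $g_m\geq-m$ on $B(2\rho_m)$. Then $Q\subset\{F'_m>h_m\}$ by Lemma \ref{LemCoupling}(2). Lemma \ref{LemChain} attaches $Q$ to the union of the $X_v$. Since $F_m'$ has the law of $F_m$,
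\[
u_m\geq u_{m-1}-C_Ke^{-\sqrt m}.
\]
So $u_m\geq1/2$ for all $m\geq n$, provided that $\eps$ is small. As $F_m\to f$ locally uniformly, with probability at least $1/2$ the box $B(20\rho_n)$ is connected to arbitrarily large distances in $\{f>t_\infty-\eps/2\}$.

The gradient of $f$ has Gaussian tails. So, with probability tending to $1$, the oscillation of $f$ is less than $\eps/2$ on every box of radius $\eps^2$ in $B(21\rho_n)$. When both events occur, one of the finitely many points of $\eps^2\Z^d\cap B(21\rho_n)$ lies in an unbounded component of $\{f>t_\infty-\eps\}$. By stationarity and a union bound,
\[
\theta(t_\infty-\eps)\geq c\,(\eps^2/\rho_n)^d=\eps^{2d/a+2d+o(1)}.
\]
Since $a\leq1/3$, this is at least $\eps^{3d/a}$ for $\eps$ small.
\end{proof}

Together with Lemma \ref{LemCov}, this answers the questions raised in the introduction.

\begin{cor}[Failure of the mean-field bound]\label{CorMain}
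Let $d\geq3$, $\delta>0$ and $\beta_0>1$. For every sufficiently small $a>0$, there is a smooth, centred, stationary and isotropic Gaussian field on $\R^d$ with the following properties.
\begin{enumerate}
\item Its correlation function lies between $(1-\delta)(1+\|x\|^2)^{-a/2}$ and $(1+\delta)(1+\|x\|^2)^{-a/2}$ for all $x$.
\item Its critical level is finite, $\theta(h_c)=0$, and $\theta(h_c-\eps)=o(\eps^{\beta_0})$ as $\eps\to0$.
\item Its critical one-arm probability is $o(R^{-\beta_0a/2})$ as $R\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Take the field \eqref{EqField}, with $a$ so small that $2\kappa/a>\beta_0$ and that the error in Lemma \ref{LemCov} is at most $\delta$.
\end{proof}

\begin{rem}
The assumption $d\geq3$ enters only through Theorem \ref{ThmDRRV}, which provides the gain $\gamma$ in $(\mathrm T_n)$. In the plane, the critical level of $g$ is $0$ \cite{MV}, and there is no such gain.
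\end{rem}

\end{document}
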